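\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}[Definition]{Remark}
\newtheorem*{AssumptionStar}{Assumption $(\star)$}
\theoremstyle{plain}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Corollary}[Definition]{Corollary}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\Het}[1]{H^{#1}_{\text{\'et}}}
\newcommand{\spe}{\mathrm{sp}}
\newcommand{\sh}{\mathrm{sh}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Res}{Res}
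\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\tr}{tr}

\title[Good Reduction of K3 Surfaces over Normal Bases]{A N\'eron--Ogg--Shafarevich Criterion for K3 Surfaces over Normal Bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a good reduction criterion for K3 surfaces over excellent, normal and Henselian local domains of any dimension and characteristic, with arbitrary residue field. Assuming potential semi-stable reduction along a single valuation, a K3 surface has good reduction if and only if its second cohomology is unramified, it has as many Tate classes as its canonical reduction, and it carries a $2$-form that is a unit along every discrete valuation. The last condition is needed only for supersingular reduction over bases of dimension at least two. Over local fields, we replace the canonical reduction by $p$-adic volumes. We also show that the Galois representation alone does not determine good reduction, even with $\widehat{\ZZ}$-coefficients and cup product.
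\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $(R,\mathfrak m)$ be an excellent, normal and Henselian local domain of positive dimension, with fraction field $K$ and residue field $k$ of characteristic $p\geq0$. We allow $k$ to be imperfect and $K$ to have any characteristic. Let $X$ be a K3 surface over $K$ with a fixed polarization $\LL$. For a prime $\ell\neq p$ we put
$$
H_\ell(X):=\Het{2}(X_{\Kb},\QQ_\ell(1)),\qquad t_\ell(X):=\dim H_\ell(X)^{G_K},
$$
and similarly for K3 surfaces over $k$. We say that $X$ has \emph{good reduction} if it is the generic fiber of a smooth and proper algebraic space over $R$. In that case $H_\ell(X)$ is \emph{unramified}, that is, $G_K$ acts through its quotient $G_k$.

\subsection{Abelian varieties and curves}
Over a DVR, an Abelian variety with unramified Tate module has good reduction \cite{ST68}. Grothendieck \cite{Gro66} proved the same over normal bases of characteristic zero. In positive residue characteristic this fails in dimension two, although it survives over regular bases of mixed characteristic and small ramification \cite{VZ10}. For curves over higher-dimensional bases, see \cite{Sti05}.

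\subsection{K3 surfaces over discrete valuation rings}
Suppose that $R$ is a DVR, that $k$ is perfect, that $\mathrm{char}(K)=0$, and that $X$ potentially has a Kulikov model. Matsumoto \cite{Mat15a} and Liedtke--Matsumoto \cite{LM18} showed that if $H_\ell(X)$ is unramified, then $X$ has good reduction over an unramified extension, and has a model over $R$ with rational double points (RDPs). Resolving its special fiber gives the \emph{canonical reduction} $Y$. The main theorem of Chiarellotto, Lazda and Liedtke \cite[Theorem 1.7]{CLL19} says that $X$ has good reduction over $R$ exactly when $H_\ell(X)$ is unramified and $H_\ell(X)\cong H_\ell(Y)$. They removed the restriction on $\mathrm{char}(K)$ in \cite{CLL22}.

These results need a one-dimensional base and a perfect residue field. In higher dimension, Gatine \cite{Gat26} extends families of polarized K3 surfaces over smooth $p$-adic bases of ramification index at most $p-1$, assuming that they have good reduction pointwise.

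\subsection{Kulikov models}
By a \emph{strict DVR} we mean a complete DVR with algebraically closed residue field. A \emph{Kulikov model} is a proper, strictly semi-stable algebraic space model with trivial relative canonical sheaf. Whatever the dimension of $R$, we impose the usual hypothesis along one valuation only.

\begin{AssumptionStar}
$X$ has a Kulikov model over some strict DVR $V$ that contains and dominates $R$.
\end{AssumptionStar}

If $H_\ell(X)$ is unramified, then $(\star)$ is equivalent to good reduction over some such $V$ \cite{LM18,CLL22}. It then holds in each of the following cases:
\begin{itemize}
\item $p=0$, by \cite{Kul77,PP81};
\item $p>\LL^2+4$, see \cite[\S3]{LM18} and \cite{CLL22};
\item $\mathrm{char}(K)=0$, $p\geq5$ and $p\nmid\LL^2$, by Bragg--Yang \cite[Theorem 8.10]{BY23} combined with D'Addezio--van Hoften \cite{DvH22}.
\end{itemize}
We do not remove $(\star)$ in the remaining cases.

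\subsection{RDP models and unit forms}
In dimension at least two there is a new obstruction.

\begin{Definition}\label{def:unit}
A form $\omega\in H^0(X,\Omega^2_X)$ is a \emph{unit form} if every DVR of $K$ containing $R$ is dominated by a strict DVR over which $X$ has a smooth model whose relative canonical sheaf is generated by $\omega$.
\end{Definition}

A surface with good reduction has a unit form, since $R$ is local. Our first result says that this is the only obstruction to an RDP model, and that it is rarely present. We call a K3 surface \emph{supersingular} if its geometric Picard number is $22$.

\begin{Theorem}\label{thm:rdp}
Assume $(\star)$ and that $H_\ell(X)$ is unramified for some $\ell\neq p$. Then $(X,\LL)$ extends to a family $P\to\Spec R$ of polarized K3 surfaces with RDPs if and only if $X$ has a unit form. Both hold in each of the following cases:
\begin{enumerate}
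\item[(i)] $\dim R=1$;
\item[(ii)] $p=0$;
\item[(iii)] $G_K$ has infinite image in $\mathrm{GL}(H_\ell(X))$;
\item[(iv)] the reduction of $X$ over the ring $V$ in $(\star)$ is not supersingular;
\item[(v)] $R$ is regular, $p\geq5$, $p\notin\mathfrak m^2$ and $p\nmid\LL^2$.
\end{enumerate}
If $P$ exists, it is unique, and the minimal resolution $Y$ of $P_k$ is a K3 surface over $k$.
\end{Theorem}

We again call $Y$ the \emph{canonical reduction}.

\subsection{A N\'eron--Ogg--Shafarevich criterion over normal bases}
We can now state the main result.

\begin{Theorem}\label{thm:main}
Assume $(\star)$. The following are equivalent.
\begin{enumerate}
\item $X$ has good reduction over $R$.
\item For some (resp.\ every) $\ell\neq p$, the representation $H_\ell(X)$ is unramified, $X$ has a unit form, and
$$t_\ell(X)\,\geq\, t_\ell(Y).$$
\end{enumerate}
In cases \textup{(i)--(v)} of Theorem \ref{thm:rdp}, the unit form may be omitted from \textup{(2)}.
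\end{Theorem}

Already for DVRs this strengthens \cite{CLL19,CLL22}: the residue field is arbitrary, and an isomorphism of representations is replaced by one inequality of integers. A version for non-local bases is Corollary \ref{cor:global}. The known cases of $(\star)$ give the following unconditional statement.

\begin{Corollary}\label{cor:uncond}
Suppose that $p=0$, or that $R$ and $\LL$ are as in \textup{(v)}. Then $X$ has good reduction if and only if $H_\ell(X)$ is unramified and $t_\ell(X)\geq t_\ell(Y)$.
\end{Corollary}

\subsection{A criterion without models}
Unlike the criterion for Abelian varieties, Theorem \ref{thm:main} refers to a model, through $Y$. Over a local field this can be avoided. If $k=\FF_q$, write $K_n/K$ for the unramified extension of degree $n$, and $F$ for the geometric Frobenius. We use the normalized absolute value on $K_n$ and give its ring of integers volume one.

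\begin{Theorem}\label{thm:volume}
Let $R$ be the ring of integers of a non-archimedean local field, and assume $(\star)$. Then $X$ has good reduction if and only if $H_\ell(X)$ is unramified and some $2$-form $\omega$ satisfies
$$
\int_{X(K_n)}|\omega|\,=\,1+q^{-n}\tr\left(F^n\mid H_\ell(X)\right)+q^{-2n}\qquad\text{for all }n\geq1.
$$
\end{Theorem}

\subsection{Counter-examples}
The best conceivable criterion would involve the Galois representation alone. We show that there is none.

\begin{Theorem}\label{thm:counter}
Let $K$ be either
\begin{enumerate}
\item any finite extension of $\QQ_p$, $p\geq5$, whose residue field has at least $37$ elements, with its place $v$, or
\item the Hilbert class field of $\QQ(\sqrt{-23})$, with a suitable finite place $v$.
\end{enumerate}
There exist K3 surfaces $X,X'$ over $K$ and a $G_K$-equivariant isometry
$$\Het{2}(X_{\Kb},\widehat\ZZ(1))\,\cong\,\Het{2}(X'_{\Kb},\widehat\ZZ(1))$$
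matching the N\'eron--Severi groups, such that $X'$ has good reduction at $v$ and $X$ does not.
\end{Theorem}

Note that $\widehat\ZZ$ includes the factor $\ZZ_p$. In Section \ref{sec:counter} we also show that the unit form cannot be dropped from Theorem \ref{thm:main}.

\subsection{Methods}
We use Artin's simultaneous resolutions \cite{Art74} and the description of models over a DVR from \cite{LM18,CLL19}. Indexing resolutions by Weyl chambers goes back to Burns and Rapoport \cite{BR75}. A uniform argument with chambers (Lemma \ref{lem:weyl}) replaces the case-by-case, partly computer-assisted calculation of \cite[\S4]{CLL19} and yields the numerical criterion. For Theorem \ref{thm:rdp} we follow the strategy familiar from Abelian varieties: close up the graph of the moduli map, and exclude curves in its closed fiber.

\section*{Notations and Conventions}

We use the following notation.
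$$
\begin{array}{ll}
\Kb,\ G_K & \text{an algebraic closure of $K$, and $\mathrm{Aut}(\Kb/K)$}\\
\overline R,\ \bar k & \text{the integral closure of $R$ in $\Kb$, and its residue field}\\
R^{\sh} & \text{the strict Henselization of $R$ inside $\overline R$}\\
H & H_\ell(X),\text{ for a fixed prime }\ell\neq p
\end{array}
$$
The ring $\overline R$ is local and strictly Henselian. The ring $R^{\sh}$ and the normalization of $R$ in a finite extension of $K$ satisfy the same hypotheses as $R$. A \emph{root} of a lattice is a vector of square $-2$.

\section{Generalities}

In this section we collect the facts about models that we need.

\subsection{Simultaneous resolutions}
An \emph{RDP K3 surface} is a projective surface that geometrically has at worst rational double points and a K3 surface as its minimal resolution. Let $\PP$ be the stack over $\ZZ$ of flat and proper families $P\to B$ of such surfaces, together with a section of the relative Picard functor that is ample of degree $\LL^2$ on the fibers. An \emph{RDP model} is an extension of $(X,\LL)$ to an object of $\PP(R)$. We write $\lambda$ for the Hodge line bundle on $\PP$, the direct image of the relative dualizing sheaf.

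A \emph{resolution} of $P\to B$ is a morphism $\mathcal Y\to P$, with $\mathcal Y$ smooth and proper over $B$, which is the minimal resolution on each geometric fiber. It has the same Hodge bundle as $P$.

\begin{Theorem}[Artin {\cite[Theorems 1--3]{Art74}}]\label{thm:artin}
The functor of resolutions of base changes of $P\to B$ is an algebraic space $\Res$, locally of finite presentation over $B$. The map $\Res\to B$ is bijective on geometric points, and is an isomorphism over the locus of smooth fibers. If $B$ is the spectrum of an excellent Henselian local domain, then $P$ has a resolution over a finite extension of this domain.
\end{Theorem}

Let $\MM\to\PP$ be the stack of objects of $\PP$ equipped with a resolution.

\begin{Lemma}\label{lem:stack}
$\PP$ is an algebraic stack of finite type over $\ZZ$ with finite diagonal, and $\MM$ is a Deligne--Mumford stack. In particular, an RDP model over a normal domain is unique up to unique isomorphism.
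\end{Lemma}

\begin{proof}
Being an RDP K3 surface is an open condition, and polarized ones of fixed degree are bounded (\cite{SD74}; for $p=2$ see \cite[Theorem 2.1.2]{Kol85}). So $\PP$ is the quotient of a subscheme of a Hilbert scheme by a projective linear group, and has affine diagonal.

To see that the diagonal is proper, take two objects over a DVR with the same generic fiber. After an extension, both have resolutions. Their special fibers are not ruled, so the birational map between them is an isomorphism in codimension one \cite{MM64}. The same then holds for the two RDP families. They are normal and the map respects the ample classes, so it is an isomorphism.

Finally, $\MM$ is algebraic by Theorem \ref{thm:artin}. It is Deligne--Mumford because K3 surfaces have no vector fields \cite{RS76}.
\end{proof}

\subsection{Models over a strict DVR}
The following is contained in \cite[Propositions 4.5--4.7, Lemma 5.6]{LM18} and \cite[Proposition 7.5, Corollary 7.7, Theorem 8.4]{CLL19}, where resolutions are called terminal models. For equal characteristic $p$, see \cite[\S2]{CLL22}.

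\begin{Theorem}\label{thm:dvr}
Suppose that $R$ is a strict DVR and that $X$ has good reduction.
\begin{enumerate}
\item All smooth models have isomorphic special fibers and the same module of relative $2$-forms. The image $N\subset H$ of the N\'eron--Severi group of the special fiber is also independent of the model.
\item $(X,\LL)$ has an RDP model $P$, and $P$ has a resolution.
\end{enumerate}
Let $\Phi$ be the finite root system of roots of $N$ orthogonal to $\LL$, and let $\WW\subset\mathrm{O}(H)$ be its Weyl group. Each resolution $\tau$ has special fiber $Y$, and gives an isometry $\spe_\tau:H_\ell(Y)\to H$ sending the exceptional curves to a basis $\Delta_\tau$ of $\Phi$.
\begin{enumerate}
\item[(3)] The maps $\spe_\tau$ form one $\WW$-orbit, and $\tau\mapsto\Delta_\tau$ is a bijection onto the set of bases of $\Phi$. The reflection in an exceptional curve is realized by a flop, which is an isomorphism away from that curve.
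\end{enumerate}
\end{Theorem}

We will use two further facts, valid in all characteristics. Automorphisms of a K3 surface act faithfully on its $\ell$-adic cohomology \cite{Ogu79}, \cite[Theorem 1.4]{Keu16}. In positive characteristic, a K3 surface that is not supersingular has finite height, by the Tate conjecture \cite{MP15,KMP16,IIK21}.

\section{Weyl chambers and Tate classes}\label{sec:weyl}

In this section $R$ is arbitrary, and we assume that $(X,\LL)$ has an RDP model $P$. Let $\overline Y$ be the minimal resolution of $P_{\bar k}$, and put $\Sigma:=\Res(\overline R)$. This is a non-empty set with an action of $G_K$. Each $\tau\in\Sigma$ gives an isometry $\spe_\tau:H_\ell(\overline Y)\to H$. We put $N:=\spe_\tau(\NS(\overline Y))$, and define $\Phi$, $\WW$ and $\Delta_\tau$ as above.

\subsection{Resolutions over a normal base}

\begin{Proposition}\label{prop:chambers}
The maps $\spe_\tau$ form one $\WW$-orbit, and $\tau\mapsto\Delta_\tau$ is a $G_K$-equivariant bijection from $\Sigma$ to the set of bases of $\Phi$. Moreover, $\Res(R)=\Sigma^{G_K}$. The lattice $N$ does not depend on $\tau$, and can be computed from any smooth model of $X$ over $\overline R$.
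\end{Proposition}

\begin{proof}
Equivariance holds by transport of structure. For the other claims we may assume that $R=R^{\sh}$, by \'etale descent.

An \'etale chart of $\Res$ is locally quasi-finite over $R$. Let $T$ be the spectrum of its local ring at a point above $\mathfrak m$. Then $T$ is finite over $R$ and \'etale over $\Res$, and its closed fiber has a single geometric point. Hence $T(B)=\Res(B)$ for every local homomorphism $R\to B$ with $B$ strictly Henselian.

As $X$ is smooth, $T_K$ is \'etale over $K$. As $R$ is normal and $T$ is finite, we get
$$\Sigma=T(\Kb),\qquad \Res(R)=T(R)=T(K)=\Sigma^{G_K}.$$
Now let $R'$ be the normalization of $R$ in a finite extension that splits $T_K$, and over which any given smooth model is defined. Let $V$ be a strict DVR containing and dominating $R'$. Then $\Sigma=T(R')=T(V)=\Res(V)$, compatibly with specialization maps. The remaining claims follow from Theorem \ref{thm:dvr}.
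\end{proof}

\subsection{A lemma on root systems}

\begin{Lemma}\label{lem:weyl}
Let $\Phi$ be a finite root system spanning a real vector space $E$, with Weyl group $\WW$ and basis $\Delta$. Let $\rho,\bar\rho:G\to\mathrm{Aut}(\Phi)$ be homomorphisms such that $\bar\rho(G)$ preserves $\Delta$ and $\rho(g)\in\WW\bar\rho(g)$ for all $g$. Then $\dim E^\rho\leq\dim E^{\bar\rho}$, and the following are equivalent:
\begin{enumerate}
\item $\dim E^\rho=\dim E^{\bar\rho}$;
\item no root is orthogonal to $E^\rho$;
\item $\rho(G)$ preserves a basis of $\Phi$;
\item $\rho$ and $\bar\rho$ are conjugate under $\WW$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $C$ be the closed chamber of $\Delta$. It meets each $\WW$-orbit exactly once \cite[\S1.12]{Hum90}. Since finitely many translates of $C$ cover $E$, there is $w\in\WW$ such that $E^\rho\cap w^{-1}C$ spans $E^\rho$. For $x$ in this intersection, $\bar\rho(g)wx$ lies in $C$ and in $\WW\rho(g)x=\WW x$. It therefore equals $wx$. This proves $wE^\rho\subseteq E^{\bar\rho}$, and hence the inequality.

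The sum of the positive roots lies in $E^{\bar\rho}$ and is orthogonal to no root, so (1) implies (2). Under (2), a general vector of $E^\rho$ lies in an open chamber, which $\rho(G)$ must preserve. This gives (3). If $\rho(G)$ preserves $u^{-1}\Delta$ with $u\in\WW$, then $u\rho(g)u^{-1}$ and $\bar\rho(g)$ both preserve $\Delta$ and differ by an element of $\WW$. They are thus equal, giving (4). Clearly (4) implies (1).
\end{proof}

\subsection{The criterion in the presence of an RDP model}

\begin{Theorem}\label{thm:numerical}
Suppose that $(X,\LL)$ has an RDP model $P$ and that $H$ is unramified. Then the minimal resolution $Y$ of $P_k$ is a K3 surface, and $t_\ell(Y)-t_\ell(X)$ is non-negative and independent of $\ell$. The following are equivalent:
\begin{enumerate}
\item $X$ has good reduction;
\item no root of $N$ has a $G_K$-orbit with sum zero;
\item $t_\ell(X)=t_\ell(Y)$.
\end{enumerate}
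\end{Theorem}

\begin{proof}
By Proposition \ref{prop:chambers}, every $\tau\in\Sigma$ is defined over $R^{\sh}$. Minimal resolution commutes with separable field extensions, so $Y$ is smooth, and hence a K3 surface.

Fix $\tau$. Let $\rho$ be the action of $G_K$ on $H$, and let $\bar\rho$ be its action on $H_\ell(Y)$, transported to $H$ by $\spe_\tau$. Then $\bar\rho$ preserves $\Delta_\tau$. From $g\circ\spe_\tau=\spe_{g\tau}\circ g$ we get $\rho(g)\in\WW\bar\rho(g)$. Both actions respect the decomposition $H=\QQ_\ell\Phi\oplus\Phi^\perp$, and they agree on $\Phi^\perp$. With $E=\ZZ\Phi\otimes\mathbb R$, we find
\begin{equation}\label{eq:defect}
t_\ell(Y)-t_\ell(X)=\dim E^{\bar\rho}-\dim E^\rho\geq0 .
\end{equation}
This is independent of $\ell$, since $\spe_\tau^{-1}\spe_{g\tau}$ is induced by an algebraic cycle, the specialization of the diagonal.

Assume (1), and compute $N$ from a smooth model over $R$. By Riemann--Roch, every root is effective up to sign. The Galois action preserves effectivity, so (2) holds. The orthogonal projection to $E^\rho$ is given by averaging over orbits, so (2) implies condition (2) of Lemma \ref{lem:weyl}, and hence (3). Finally, under (3) the lemma provides a $G_K$-stable basis of $\Phi$. By Proposition \ref{prop:chambers}, this is a resolution of $P$ over $R$.
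\end{proof}

The effectivity obstruction in (2) is the mechanism behind the examples of \cite[\S7]{LM18}.

\begin{Remark}
In the mixed characteristic setting of \cite{CLL19}, the $p$-adic criterion sharpens in the same way. By \cite[Theorems 1.1 and 1.5]{CLL19}, if $\Het{2}(X_{\Kb},\QQ_p(1))$ is crystalline, then its $F$-isocrystal is the twist of $H^2_{\rm cris}(Y)(1)[1/p]$ by the cocycle $\rho\bar\rho^{-1}$. The twist changes only the summand spanned by the roots. So \eqref{eq:defect} also computes the difference between the dimensions of the two spaces of Frobenius invariants.
\end{Remark}

\section{Families of K3 surfaces over curves}

The next result will exclude curves from the closed fiber of a graph. A statement close to part (1), over global function fields, appears in work of Lazda and Skorobogatov \cite{LS26}. The linear algebra in part (2) is that of Ogus \cite{Ogu79}. We give proofs that work for all $p$ and all degrees.

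\begin{Proposition}\label{prop:curves}
Let $C$ be a smooth and connected curve over an algebraically closed field $\kappa$, and let $C\to\MM$ be a morphism, with smooth family $f:\mathcal Z\to C$. Assume one of the following:
\begin{enumerate}
\item the generic fiber is not supersingular and $R^2f_*\QQ_\ell$ is constant;
\item the generic fiber is supersingular, $C$ is proper and $\deg\lambda|_C=0$.
\end{enumerate}
Then $C(\kappa)$ maps to finitely many isomorphism classes in $\MM(\kappa)$.
\end{Proposition}

\begin{proof}
A deformation of the smooth surface determines those of its contraction and polarization. So the differential of $C\to\MM_\kappa$ is the Kodaira--Spencer map of $f$, and we claim that it suffices to show that this vanishes. That is clear in characteristic zero. In characteristic $p$, a map with zero differential factors through the relative Frobenius of $C$, and the new map satisfies the same hypothesis. Iterating, functions on an \'etale chart of $\MM_\kappa$ pull back to $p^n$-th powers for all $n$, and so are locally constant.

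Let $\lambda=F^2\subset F^1\subset\HH$ be the Hodge filtration on the relative $H^2_{\rm dR}$. The Kodaira--Spencer map vanishes if and only if $F^2$ is horizontal, and this is what we prove.

\smallskip
\emph{Case (1), characteristic zero.} We may take $\kappa=\mathbb C$. The period map is then a single-valued holomorphic map from an algebraic curve to a bounded domain, so it is constant.

\smallskip
\emph{Case (1), characteristic $p$.} Shrink $C$ so that it is affine, $f$ is projective, and all fibers have the same finite height. Suppose that $F^2$ is not horizontal. Spread out the family, together with a point of $C$, over a normal base of finite type over $\FF_p$. The sheaf $R^2f_*\QQ_\ell$ is isomorphic to the pull-back of its restriction to the section: this holds generically, and hence everywhere by normality. Specializing to a general closed point, we may assume that the family is defined over a finite field and that $\kappa=\overline\FF_p$.

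The relative crystalline cohomology defines an overconvergent $F$-isocrystal $\mathcal E$ on $C$ \cite{MT04}. It has the same Frobenius polynomials as $R^2f_*\QQ_\ell$ \cite{KM74}, and so the same $L$-function. In both theories $H^1_c$ has weights at most $3$ and $H^2_c$ is pure of weight $4$ \cite{Del80,Ked06}. Hence $\dim H^2_c(C,\mathcal E)=22$, and by duality $\mathcal E$ is constant.

Let $D$ be its space of horizontal sections over $W(\kappa)[1/p]$. Each $c\in C(\kappa)$ gives a self-dual lattice $H_c:=H^2_{\rm cris}(\mathcal Z_c)\subset D$. After shrinking $C$, the crystal is free on a smooth formal lift $\mathrm{Spf}\,A$. It is then described, relative to a basis of $D$, by a matrix $g\in\mathrm{GL}_{22}(A[1/p])$. The lattice $H_c$ is obtained by evaluating $g$ at a lift of $c$. In particular, all $H_c$ lie between two fixed lattices.

We claim that only finitely many lattices occur. Since the height is finite, $H_c$ is the direct sum of its parts of slope $<1$, $=1$ and $>1$ \cite[II.7.2]{Ill79}.
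\begin{itemize}
\item The first is the Cartier module of the formal Brauer group. The operator $\mathsf V=pF^{-1}$ is topologically nilpotent on it, with cokernel of length one. By Nakayama's argument, any two such lattices differ by a power of $\mathsf V$.
\item The second is spanned by a $\ZZ_p$-lattice in $D^{F=p}$.
\item The third is dual to the first.
\end{itemize}
Each part has finitely many possibilities within fixed bounds, which proves the claim.

Thus one lattice $H_0$ occurs for infinitely many $c$. In a basis of $H_0$, both $g$ and $g^{-1}$ are integral at lifts of infinitely many points. A non-zero function on $C$ has finitely many zeros, so $g\in\mathrm{GL}_{22}(A)$. Hence the $F$-crystal is constant. By Mazur's theorem, Frobenius determines the Hodge filtration at every point. So $F^2$ is horizontal, a contradiction.

\smallskip
\emph{Case (2).} After a finite separable cover of $C$, the geometric generic N\'eron--Severi group $S\cong\ZZ^{22}$ consists of classes of line bundles on $\mathcal Z$. Let $G_0\subset G_1\subset\HH$ be the conjugate filtration. Chern classes give a horizontal map $c:S\otimes\OO_C\to\HH$ with image in $F^1\cap G_1$. The inverse Cartier operator gives
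$$G_0\cong\lambda^{-p},\qquad G_1/G_0\cong\mathrm{Fr}^*(F^1/F^2),$$
and the second isomorphism respects Chern classes.

Let $I\subset\HH$ be the saturation of the image of $c$. We claim that $I$ contains $F^2$ and $G_0$. At the generic point, let $Q$, $Q_1$ and $Q_2$ be the kernels of the maps from $S\otimes\kappa(C)$ to $\HH$, $F^1/F^2$ and $G_1/G_0$. Then $Q\subseteq Q_1\cap Q_2$ and $Q_2=\mathrm{Fr}^*Q_1$. If the claim fails, then $Q$ equals one of $Q_1,Q_2$, and hence both. So $Q$ is defined over $\FF_p$, and it is non-zero since $F^1/F^2$ has rank $20$. This contradicts the injectivity of $S/pS\to H^2_{\rm dR}$ \cite[\S1]{Ogu79}.

It follows that $I/G_0\cong\mathrm{Fr}^*(I/F^2)$, since both subbundles are generically spanned by Chern classes. As $\deg\lambda=0$, we get $\deg I=p\deg I$, so $\deg I=0$. Chern classes that form a basis of $I$ at the generic point therefore form a basis everywhere. Thus $I$ is trivial, with a horizontal basis. Its line subbundle $F^2$ has degree zero, so it is constant, and hence horizontal.
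\end{proof}

\section{Existence of RDP models}

In this section we prove Theorem \ref{thm:rdp}. Uniqueness of $P$ is Lemma \ref{lem:stack}, and the claim about $Y$ is in Theorem \ref{thm:numerical}. If $P$ exists, then any generator of its Hodge bundle is a unit form, by Theorem \ref{thm:artin}. It remains to construct $P$. We assume $(\star)$ and that $H$ is unramified.

\subsection{The graph of the moduli map}
By Lemma \ref{lem:stack} and \cite[Theorem 2.7]{EHKV01}, there is a finite surjection $Z\to\PP$ from a scheme $Z$, which is separated and of finite type over $\ZZ$. Choose a finite extension $K'/K$ and a point of $Z(K')$ lifting $(X,\LL)$. Let $R'$ be the normalization of $R$ in $K'$, and let $\Gamma$ be the normalization of the closure of this point in $Z\times\Spec R'$. Then
$$\Gamma\,\to\,\Spec R'$$
is separated, birational and of finite type, and $\Gamma$ carries a family $P_\Gamma$. The closed fiber $\Gamma_0$ is finite over the corresponding fiber of $Z$. In particular, only finitely many points of $\Gamma_0(\bar k)$ give any one object of $\PP(\bar k)$.

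Suppose that $X$ has good reduction over a strict DVR $V\supset R'$. By Theorem \ref{thm:dvr} we get a $V$-point of $\PP$. It lifts to $Z$ by finiteness, and so
\begin{equation}\label{eq:centre}
\text{the valuation of $V$ has a center on $\Gamma$.}
\end{equation}
We apply this to a finite extension of the ring $V$ in $(\star)$, and call the center $z\in\Gamma_0$.

\begin{Lemma}\label{lem:monodromy}
For each $\xi\in\Gamma_0$ there is a finite extension $\kappa'$ of the residue field of $\xi$ over which $P_\xi$ has a resolution $Y_\xi$, and such that $H_\ell(Y_\xi)\cong H$ as $G_{\kappa'}$-modules. Here $G_{\kappa'}$ acts on $H$ through $G_k$.
\end{Lemma}

\begin{proof}
By Theorem \ref{thm:artin}, $P_\Gamma$ has a resolution over a finite normal extension of the Henselization of $\OO_{\Gamma,\xi}$. Its generic fiber is a base change of $X$. Now apply smooth and proper base change.
\end{proof}

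\begin{Proposition}\label{prop:finite}
If $X$ has a unit form, or in cases \textup{(i)--(iv)}, we have $\Gamma=\Spec R'$. In particular, $(X,\LL)$ has an RDP model over $R'$.
\end{Proposition}

\begin{proof}
It suffices to show that $z$ is isolated in $\Gamma_0$. Indeed, $R'$ is Henselian and $\Gamma$ is connected, so $\Gamma$ is then finite over $R'$ by Zariski's main theorem, and we conclude by normality. In case (i) there is nothing to prove.

Case (ii) is contained in case (iv), and so is case (iii). To see the latter, suppose that $Y_z$ is supersingular. Then so is $Y_\xi$ for a closed point $\xi$ specializing $z$. Its residue field is finite over $k$, so by Lemma \ref{lem:monodromy} an open subgroup of $G_k$ acts trivially on $H$.

Next, let $\xi$ be the generic point of any curve in $\Gamma_0$. By Lemma \ref{lem:monodromy}, this curve is dominated by a smooth curve $C$ over $\bar k$ on which $P_\Gamma$ has a resolution with constant $\ell$-adic cohomology. The fibers over $C$ represent infinitely many isomorphism classes in $\PP(\bar k)$. By Proposition \ref{prop:curves}(1), $Y_\xi$ must be supersingular.

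In case (iv), suppose that $z$ lies on a component of $\Gamma_0$ of positive dimension. Since finite height is an open condition, a dense open subset of this component has no supersingular fibers. Any curve meeting that subset contradicts the previous paragraph. So $z$ is isolated.

Finally, let $\omega$ be a unit form. By \eqref{eq:centre}, every DVR of $K'$ containing $R'$ has a center on $\Gamma$, so $\Gamma$ is proper over $R'$. By Theorem \ref{thm:dvr}(1), $\omega$ generates $\lambda$ at each point of codimension one of $\Gamma$. As $\Gamma$ is normal, $\lambda|_\Gamma$ is trivial.

If $\Gamma_0$ contains a curve, take $C$ as above and compactify it. At each of the finitely many new points, a resolution exists over a finite extension of the Henselian local ring. Pass to a finite cover of the curve that contains all these extensions. The local resolutions then glue to the given one, since a resolution over a field is unique. We obtain a proper curve in $\MM$ with supersingular generic fiber and $\deg\lambda=0$, contradicting Proposition \ref{prop:curves}(2). So $\Gamma_0$ is finite.
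\end{proof}

\subsection{Descent}
The following argument handles ramified and inseparable extensions at once.

\begin{Proposition}\label{prop:descent}
Suppose that $H$ is unramified and that $(X,\LL)$ has an RDP model $P'$ over the normalization $R'$ of $R$ in a finite extension $K'/K$. Then it has an RDP model over $R$.
\end{Proposition}

\begin{proof}
By uniqueness of RDP models and \'etale descent, we may assume that $R=R^{\sh}$, so that $G_K$ acts trivially on $H$. Enlarging $K'$, we may assume that $K'/K$ is normal and that $P'$ has a resolution $\mathcal Y$.

By uniqueness, the semi-linear action of $G:=\mathrm{Aut}(K'/K)$ on $X_{K'}$ extends to $P'$. So $G_K$ acts on the resolutions of $P'$, compatibly with its action on the bases of $\Phi\subset H$. The latter action is trivial. By Proposition \ref{prop:chambers}, the action of $G$ therefore extends to $\mathcal Y$. Now $G$ acts trivially on the residue field of $R'$, and on the cohomology of the special fiber of $\mathcal Y$. Hence it acts trivially on this special fiber.

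Lift the point $\mathcal Y\in\MM(R')$ to a map $u:\Spec R'\to U$, where $U\to\MM$ is an affine \'etale chart. The action of $g\in G$ on $\mathcal Y$ defines a map $\Spec R'\to U\times_\MM U$ with projections $u$ and $u\circ g$. It sends the closed point into the diagonal, which is open. So it factors through the diagonal.

This says that the $K'$-point of $U\times_\MM\Spec K$ defined by $u$ is fixed by $G$. Since $U\times_\MM\Spec K$ is \'etale over $K$, the point is $K$-rational. Thus $u^*$ maps $\OO(U)$ into $K\cap R'=R$, and the resulting object of $\MM(R)$ has generic fiber $(X,\LL)$.
\end{proof}

Propositions \ref{prop:finite} and \ref{prop:descent} prove Theorem \ref{thm:rdp}, apart from case (v).

\subsection{Regular bases}
In case (v), we may replace $R$ by $R^{\sh}$, and it suffices to find a unit form. We may take $\LL$ to be primitive, as a section of the Picard functor.

We use the period map of Madapusi Pera \cite{MP15}. It goes from the moduli space over $\ZZ_{(p)}$ of oriented, primitively quasi-polarized K3 surfaces of degree $\LL^2$ with full prime-to-$p$ level structure to the integral canonical model $\mathcal S$ of an orthogonal Shimura variety. Under this map, $\lambda$ is the pull-back of a line bundle on $\mathcal S$. The scheme $\mathcal S$ is separated. Since $R$ is regular and $p\notin\mathfrak m^2$, every map $\Spec R[1/p]\to\mathcal S$ extends to $\Spec R$ \cite{Kis10,VZ10}.

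By the known cases of $(\star)$, $X$ has potentially good reduction over every strict DVR containing $R$. Let $\mathfrak p$ be a non-zero prime that has height one or does not contain $p$. By cases (i) and (ii) and Proposition \ref{prop:chambers}, $X$ has a smooth quasi-polarized model over the strict Henselization at $\mathfrak p$. By purity of the branch locus, $G_K$ then acts trivially on $\Het{2}(X_{\Kb},\ZZ_{\ell'}(1))$ for all $\ell'\neq p$.

So $X$ defines a $K$-point of $\mathcal S$. It extends to $R[1/p]$ by the local models just found, and hence to $R$. Let $\omega$ generate the pull-back to $R$ of the line bundle above. If $X$ has good reduction over a strict DVR $V\supset R$, then the period point of a resolution of its RDP model agrees with $\Spec V\to\Spec R\to\mathcal S$, by separatedness. Thus $\omega$ is a unit form. This completes the proof of Theorem \ref{thm:rdp}. \qed

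\section{A N\'eron--Ogg--Shafarevich criterion over normal bases}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $X$ has good reduction, then $H_\ell(X)$ is unramified for all $\ell\neq p$, and $X$ has a unit form. So under either (1) or (2), Theorem \ref{thm:rdp} provides an RDP model. The equivalence now follows from Theorem \ref{thm:numerical}. The last assertion is part of Theorem \ref{thm:rdp}.
\end{proof}

Corollary \ref{cor:uncond} follows, since in its two cases $(\star)$ holds whenever $H$ is unramified.

\subsection{Non-local bases}
Let $B$ be an excellent, normal and integral scheme with function field $K$, on which $\ell$ is invertible. Suppose that $X$ has good reduction over each strict Henselization of $B$, a condition to which Theorem \ref{thm:main} applies. By uniqueness, the RDP models glue to a family $P\to B$. Each point $x$ of the normalization $\overline B$ of $B$ in $\Kb$ gives a root system $\Phi_x\subset H$, and $\Phi_y\subseteq\Phi_x$ if $x$ is a specialization of $y$.

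\begin{Corollary}\label{cor:global}
In this situation, $X$ has a smooth and proper model over $B$ if and only if there are positive systems $\Phi_x^+\subset\Phi_x$ such that $g\Phi_x^+=\Phi_{gx}^+$ for all $g\in G_K$, and $\Phi_y^+\subseteq\Phi_x^+$ whenever $x$ is a specialization of $y$.
\end{Corollary}

\begin{proof}
Given a smooth model, take the effective roots. Conversely, by Proposition \ref{prop:chambers} the positive systems give a resolution over each strict Henselization. Spread one of these out to an \'etale neighborhood $U$, and consider the set of points of $U$ at which it induces the prescribed positive system. This set is stable under generization. If it contains $y$, then it contains all specializations of $y$ with the same number of roots, and so a dense open subset of the closure of $y$. Hence it is open. We obtain sections of $\Res$ on an \'etale cover of $B$ with prescribed stalks, and these glue.
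\end{proof}

\section{Volumes of K3 surfaces over local fields}

In this section $K$ is a local field with residue field $\FF_q$. The point is that volumes see the cohomology of $Y$, and not that of $X$.

\begin{Proposition}\label{prop:volume}
Assume $(\star)$ and that $H$ is unramified. If $\omega$ generates the Hodge bundle of $P$, then
$$q^{2n}\int_{X(K_n)}|\omega|\,=\,\#Y(\FF_{q^n})+O(q^{n/2}).$$
\end{Proposition}

\begin{proof}
Blow up $P$ at the singular points of $P_k$, apply N\'eron's smoothening process \cite[\S3.1]{BLR90}, and let $\mathcal U$ be the smooth locus. Its special fiber is the disjoint union of $P_k^{\rm sm}$ and components lying over the singular points. Let $a_C$ be the order of $\omega$ along a geometric component $C$ of the second kind. By Weil's formula \cite{Wei82}, $q^{2n}\int|\omega|$ counts the points of $\mathcal U(\FF_{q^n})$, with weight $1$ on $P_k^{\rm sm}$ and weight $q^{-na_C}$ on $C$.

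Work over the completion of $R^{\sh}$, and fix a resolution $\mathcal Y$. The map $\mathcal U\dashrightarrow\mathcal Y$ is defined at the generic point of $C$, and $a_C$ is the valuation of its Jacobian determinant. It sends $C$ into the exceptional locus, so $a_C\geq1$. If it sends $C$ to a point, then $a_C\geq2$.

Let $J$ be the set of $C$ with $a_C=1$. Such a component dominates an exceptional curve $D\subset Y_{\bar k}$, so the map factors through the dilatation of $\mathcal Y$ along $D$. This dilatation is smooth, and $\omega$ vanishes to order one on its irreducible special fiber. The map to it is therefore \'etale at the generic point of $C$. Hence the valuation of $C$ is that of the blow-up of $D$. We obtain an injection from $J$ to the set $\Delta$ of exceptional curves.

By the Lang--Weil estimates, and by a direct count on $Y$,
\begin{align*}
q^{2n}\int_{X(K_n)}|\omega|&=\#P_k^{\rm sm}(\FF_{q^n})+q^n\,\#J^{F^n}+O(q^{n/2}),\\
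\#Y(\FF_{q^n})&=\#P_k^{\rm sm}(\FF_{q^n})+q^n\,\#\Delta^{F^n}+O(1).
\end{align*}
For sufficiently divisible $n$, the surface $X$ has good reduction over $K_n$, and the left hand sides agree. So $J\to\Delta$ is bijective.

A flop in a curve $D_0$ does not change the valuation attached to any $D\neq D_0$. By bijectivity, it does not change the one attached to $D_0$ either. Any two resolutions are connected by flops, so the bijection is independent of $\mathcal Y$. It is therefore Galois equivariant, and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:volume}]
If $X$ has good reduction, the identity follows from Weil's formula and the Lefschetz trace formula. Conversely, suppose that it holds. Letting $n\to\infty$, we see from Proposition \ref{prop:volume} that $\omega$ generates the Hodge bundle of $P$. The proposition then gives
$$\tr(F^n\mid H_\ell(X))-\tr(F^n\mid H_\ell(Y))=O(q^{-n/2}).$$
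In the notation of \eqref{eq:defect}, the left hand side is the difference of the traces of $\rho(F)^n$ and $\bar\rho(F)^n$ on $E$. It is periodic in $n$, and so vanishes identically. Averaging over a period gives $\dim E^\rho=\dim E^{\bar\rho}$, and Theorem \ref{thm:numerical} applies.
\end{proof}

\section{Counter-examples}\label{sec:counter}

\subsection{Unit forms are needed}
Let $p$ be odd and $R=\overline\FF_p[[x,y]]$. The Kummer surfaces of the pencil of Moret-Bailly \cite{MB81} form a smooth K3 family over $\mathbb P^1$ with $\deg\lambda=p-1$. Pull it back to the blow-up of $\Spec R$ at $\mathfrak m$, and let $X$ be the generic fiber. Then $(\star)$ holds, and $H$ is unramified because $\mathbb P^1$ is simply connected. A unit form would trivialize $\lambda$ on the blow-up, and hence on the exceptional curve. So $X$ has no unit form, and no smooth model.

\subsection{Inose surfaces}
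Let $K$ be a number field or a $p$-adic field, and embed $\Kb$ in $\mathbb C$. For $i=1,2$, let $E_i$ be the elliptic curve $y^2=x^3-3a_ix+2b_i$ over $K$. Put $d_i=a_i^3-b_i^2$ and $J_i=a_i^3/d_i=j(E_i)/1728$. Consider the elliptic K3 surface
$$y^2=x^3-3a_1a_2t^4x+t^5(d_1t^2-2b_1b_2t+d_2).$$
Over $\Kb$, rescaling turns this into Inose's equation
\begin{equation}\label{eq:inose}
y^2=x^3-3\alpha t^4x+t^5(t^2-2\beta t+1),
\end{equation}
where $\alpha^3=J_1J_2$ and $\beta^2=(1-J_1)(1-J_2)$.

The zero section and the components of the fibers of type $\mathrm{II}^*$ at $t=0,\infty$ span a unimodular lattice $M\cong U\oplus E_8^{2}$, on which $G_K$ acts trivially. The transcendental lattice is Hodge isometric to that of $E_1\times E_2$, through an algebraic correspondence \cite{SI77,Shi06}. The reduction of these surfaces after field extension was studied by Matsumoto \cite{Mat15b}.

\begin{Lemma}\label{lem:inose}
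Suppose that, over $\Kb$, the curve $E_1$ has no complex multiplication and is not isogenous to $E_2$, and that $\mathrm{Aut}(E_2)=\{\pm1\}$. Then a quadratic twist $X(E_1,E_2)$ of the surface above has geometric N\'eron--Severi group $M$ and admits a $G_K$-equivariant isometry
$$
\Het{2}(X(E_1,E_2)_{\Kb},\widehat\ZZ(1))\cong(M\otimes\widehat\ZZ)\oplus\left(\Het{1}(E_{1,\Kb},\widehat\ZZ)\otimes\Het{1}(E_{2,\Kb},\widehat\ZZ)\right)(1).
$$
Let $v$ be a place of residue characteristic at least $5$ at which the $E_i$ have good reductions $\overline E_i$.
\begin{enumerate}
\item If $j(\overline E_1)\neq j(\overline E_2)$, then $X(E_1,E_2)$ has good reduction at $v$.
\item If $\overline E_2$ is ordinary and $\overline E_1$ is its non-trivial quadratic twist, then $X(E_1,E_2)$ does not have good reduction at $v$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The transcendental lattice of $E_1\times E_2$ is $T=H^1(E_1)\otimes H^1(E_2)$, of rank four. So the correspondence gives a Hodge isometry $\theta:T\to M^\perp$. Its Galois conjugates are algebraic, and are isometries over $\widehat\ZZ$. Hence they are again Hodge isometries.

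The Hodge group of $E_1\times E_2$ is the product of $\mathrm{SL}_2$ and the Hodge group of $E_2$. So the Hodge automorphisms of $T$ form the group $\mathrm{Aut}(E_2)=\{\pm1\}$, and $\theta$ is equivariant up to a quadratic character. The involution $y\mapsto-y$ acts by $1$ on $M$ and by $-1$ on $M^\perp$. Twisting by this involution removes the character.

Now work over $K_v$. The displayed isometry shows that $H$ is unramified. Over a finite extension, \eqref{eq:inose} is an integral Weierstrass equation that is minimal on both fibers. It defines a family of RDP K3 surfaces, so $(\star)$ holds by Theorem \ref{thm:artin}. By Theorem \ref{thm:rdp}(i), we may apply Theorem \ref{thm:numerical}, and we may compute $N$ from a resolution of \eqref{eq:inose}.

Roots of $N$ orthogonal to the fiber and the zero section are supported on fiber components that miss the zero section. So $N$ has a root orthogonal to $M$ if and only if the reduction of \eqref{eq:inose} has a singular point with $t\neq0,\infty$. On this locus the equation can be rewritten as
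$$y^2=x^3-3\alpha x+t+t^{-1}-2\beta.$$
Its singular points are given by $y=0$, $t=\pm1$, $x^2=\alpha$ and $x^3=t-\beta$. Since
$$\left(\alpha^3-(1-\beta)^2\right)\left(\alpha^3-(1+\beta)^2\right)=(J_1-J_2)^2,$$
such a point exists exactly when $j(\overline E_1)=j(\overline E_2)$.

A root whose orbit has sum zero is orthogonal to $M$. This proves (1). In case (2), there is a root $\delta$ orthogonal to $M$. It lies in $\Phi$, so it has finite orbit. Let $\pi,\bar\pi$ be the Frobenius eigenvalues of $\overline E_2$. Then the eigenvalues on $M^\perp\subset H$ are $-1$, $-1$, $-\pi/\bar\pi$ and $-\bar\pi/\pi$. The last two are not roots of unity, as $\overline E_2$ is ordinary. Hence $F\delta=-\delta$, and (2) follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:counter}}
We will find curves $E_1,E_2$ as in Lemma \ref{lem:inose}(2), and a prime $r\neq p$, such that:
\begin{enumerate}
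\item[(a)] $T_rE_2=L_1\oplus L_2$ is a sum of two $G_K$-stable lines;
\item[(b)] every geometric endomorphism of $\overline E_2$ outside $\ZZ$ has degree greater than $r^2$;
\item[(c)] $E_2$ has no complex multiplication, or has it by $\QQ(\sqrt{-23})$.
\end{enumerate}

Granting this, let $\varphi:E_2\to E_2'$ be the quotient by the cyclic group $r^{-2}L_1/L_1$. By (c), Lemma \ref{lem:inose} also applies to $E_1,E_2'$. Put
$$X:=X(E_1,E_2),\qquad X':=X(E_1,E_2').$$
The maps $\varphi/r$ on $T_\ell E_2$ for $\ell\neq r$ (including $\ell=p$), and $\varphi\circ\mathrm{diag}(r^{-2},1)$ on $T_rE_2$, are $G_K$-equivariant isomorphisms onto the Tate modules of $E_2'$. They preserve the Weil pairings because $\deg\varphi=r^2$. This gives the required isometry.

By (b), $\overline E_2$ has no geometric endomorphism with cyclic kernel of order $r^2$. Hence $j(\overline E{}_2')\neq j(\overline E_2)=j(\overline E_1)$. By Lemma \ref{lem:inose}, $X'$ has good reduction at $v$ and $X$ does not.

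It remains to find the curves. In case (1), let $\FF_q$ be the residue field. Take $r=5$ if $p\neq5$, and $r=7$ if $p=5$, in which case $q\geq125$. Choose $u\in\FF_r^\times$ with $u^2\neq q$. Then choose $a\equiv\pm(u+q/u)\pmod r$, with $a\in\{1,2,5\}$ if $r=5$ and $a\in\{1,2,3,7\}$ if $r=7$. We have $p\nmid a$ and $q-a^2/4>r^2$.

By \cite[Theorems 4.1 and 4.2]{Wat69}, there is an ordinary curve $\overline E_2$ over $\FF_q$ with Frobenius $\pi$ of trace $a$ and endomorphism ring $\ZZ[\pi]$. Elements of $\ZZ[\pi]\setminus\ZZ$ have norm at least $q-a^2/4$, which gives (b). Lift $\overline E_2$ and its quadratic twist to curves $E_2$ and $E_1$ whose Weierstrass coefficients are algebraically independent over $\QQ$. These curves are not isogenous and have no complex multiplication. Finally, $x^2-ax+q$ has distinct roots in $\FF_r$, which gives (a).

In case (2), let $E_2/K$ have complex multiplication by the maximal order $\OO$ of $\QQ(\sqrt{-23})$, and take $r=2$. Then (a) holds since $2$ splits in $\OO$. Let $v$ be any place of good ordinary reduction with $p\geq5$. The endomorphism ring of $\overline E_2$ is $\OO$, and (b) holds since $23/4>4$. By weak approximation, there is a curve $E_1/K$ that reduces at $v$ to the quadratic twist of $\overline E_2$, and whose $j$-invariant is not integral at some other place. It has no complex multiplication, and so is not isogenous to $E_2$. \qed

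\end{document}
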